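\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\qed}{\nopagebreak\hspace*{\fill}\rule{1ex}{1.4ex}\medskip}
\newcommand{\noi}{\noindent}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\si}{\sigma}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Xc}{{\cal X}}
\newcommand{\Ui}{{\cal U}}
\newcommand{\Gi}{{\cal G}}
\newcommand{\Ei}{{\cal E}_\gamma}
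\newcommand{\li}{\langle}
\newcommand{\re}{\rangle}
\newcommand{\ov}{\overline}
\newcommand{\un}{\underline}
\newcommand{\di}{\mathrm{d}}
\newcommand{\Pois}{{\rm Pois}}
\newcommand{\Thin}{{\rm Thin}}
\newcommand{\ext}{{\rm ext}}

\begin{document}

\title{Complete convergence for systems of branching,\\ annihilating, and coalescing particles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noi
Athreya and Swart proved that random walks with branching, annihilation, coalescence, and deaths converge to a distinguished invariant law when the initial law is homogeneous and nontrivial. We determine the limit from every initial state. Complete convergence holds on $\Z^\ell$ in every dimension, for every symmetric random walk and all rates, provided pairs of particles react at a positive rate. No condition on the tails of the jumps is needed. Moreover, the critical process dies out. The same holds on every countable abelian group with an element of infinite order, while on every other countably infinite abelian group complete convergence fails for some symmetric walk. We also extend the theorem of Athreya and Swart to inhomogeneous lattices and initial laws.
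\end{abstract}

\noi
{\it MSC 2020.} Primary: 60K35; Secondary: 82C22, 92D25.\\
{\it Keywords.} Complete convergence, branching, coalescence, annihilation, long-range jumps, Poissonization.

\tableofcontents

\section{Results}

\subsection{Introduction}

Athreya and Swart \cite{AS05,AS12} investigated systems of random walkers that split in two, die, and react in pairs when they share a site, either by coalescing or by annihilating. Their main result \cite[Theorem~5]{AS12} says that on an infinite homogeneous lattice such a system converges to an invariant law $\ov\nu$, provided the initial law is spatially homogeneous and does not charge the empty configuration. This leaves open what happens to a system started from one particle, from a half-space, or from a sparse infinite set, and whether there are inhomogeneous invariant laws.

We answer these questions for symmetric random walks on $\Z^\ell$, and on all countable abelian groups that are not torsion groups. From any initial state, the system either dies out or converges to $\ov\nu$.

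A statement of this form is called a complete convergence theorem. For the nearest-neighbor contact process it is due to Bezuidenhout and Grimmett \cite{BG90}, whose method was extended to other monotone systems of finite range in \cite{BG94,Fox14}. Long-range versions were given for oriented percolation in \cite[Section~7]{GH02} and recently for the contact process by Bethuelsen and Namugera \cite{BN26}. These require regular or light tails. For instance, the truncation theorem of \cite{BN26} covers symmetric kernels comparable to a power of the distance, and kernels that are $O(|k|^{-\beta})$ with $\beta>2\ell+1$. For systems with annihilation or with an annihilating dual, complete convergence has been proved for several other models in restricted parameter ranges \cite{BDD91,CP14,BC24}. We know of no earlier result for the present model that covers all rates, even for nearest-neighbor walks without annihilation.

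Section~\ref{S:defs} introduces the models and Section~\ref{S:known} lists the facts that we take from \cite{AS05,AS12}. The results are stated in Section~\ref{S:main}, discussed in Section~\ref{S:disc}, and proved in Section~\ref{S:proofs}.

\subsection{Definition of the models}\label{S:defs}

Let $\La$ be countably infinite and let $q(i,j)\geq0$ be jump rates with $q(i,i)=0$. As in \cite{AS12}, we assume that $|q|:=\sup_i\sum_jq(i,j)<\infty$, that $\sum_jq(i,j)=\sum_jq(j,i)$ for all $i$, and that the pairs with $q(i,j)+q(j,i)>0$ form a connected graph on $\La$. We write $P_t(i,j)$ for the transition probabilities of the walk with rates $q$, and put $q^\dagger(i,j):=q(j,i)$. If $\La$ is an abelian group and $q(i,j)=q(j-i)=q(i-j)$, we call $q$ a {\em symmetric kernel}.

\medskip\noi
{\em Particle systems.} For $a,b,c,d\geq0$, the {\em $(q,a,b,c,d)$-branco-process} $X$ makes the transitions
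\[
\begin{array}{ll@{\qquad}ll}
x\mapsto x+\de_j-\de_i&\mbox{at rate }q(i,j)x(i),&x\mapsto x-2\de_i&\mbox{at rate }ax(i)(x(i)-1),\\[3pt]
x\mapsto x+\de_i&\mbox{at rate }bx(i),&x\mapsto x-\de_i&\mbox{at rate }cx(i)(x(i)-1)+dx(i),
\end{array}
\]
where $\de_i$ is a single particle at $i$. It is constructed in \cite{AS12} on the space $\Ei:=\{x\in\N^\La:\sum_i\gamma_ix(i)<\infty\}$, for summable weights $\gamma_i>0$ with $\sup_i\gamma_i^{-1}\sum_j(q(i,j)+q(j,i))\gamma_j<\infty$. Finite systems do not explode. Throughout the paper we assume $a+c>0$ and put
\[
\al:=\frac a{a+c},\qquad r:=a+c,\qquad s:=(1+\al)b,\qquad m:=\al b+d,\qquad\ka:=\frac sr.
\]
The letter $Y$ denotes the $(q,0,s,r,m)$-branco-process, which has no annihilation.

\medskip\noi
{\em Resampling-selection processes.} We let $\Xc$ be the $[0,1]^\La$-valued solution of
\be\label{sde}
\begin{split}
\di\Xc_t(i)={}&\Big(\sum_jq(j,i)\big(\Xc_t(j)-\Xc_t(i)\big)+s\Xc_t(i)(1-\Xc_t(i))-m\Xc_t(i)\Big)\di t\\
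&+\sqrt{2r\Xc_t(i)(1-\Xc_t(i))}\,\di B_t(i),
\end{split}
\ee
with independent Brownian motions $B(i)$. Replacing $q$ by $q^\dagger$ defines $\Xc^\dagger$.

\subsection{Duality, Poissonization, and thinning}\label{S:known}

Write $|\phi|:=\sum_i|\phi(i)|$, $\li\phi,\psi\re:=\sum_i\phi(i)\psi(i)$ and $\phi^x:=\prod_i\phi(i)^{x(i)}$. Given $\phi$, the configuration $\Pois(\phi)$ has independent Poisson coordinates with means $\phi(i)$. The configuration $\Thin_\la(x)$ keeps each particle of $x$ independently with probability $\la$. Below, $x\in\Ei$ and $\phi\in[0,1]^\La$ with $|\phi|<\infty$.

\medskip\noi
{\em Duality} \cite[Proposition~1]{AS12}. One has
\be\label{dual}
\E^x\big[(1-(1+\al)\phi)^{X_t}\big]=\E^\phi\big[(1-(1+\al)\Xc^\dagger_t)^x\big],\qquad
\E^x\big[(1-\phi)^{Y_t}\big]=\E^\phi\big[(1-\Xc^\dagger_t)^x\big].
\ee
The second identity goes back to \cite{SU86}.

\medskip\noi
{\em Poissonization and thinning} \cite[Proposition~2]{AS12}. Each of the identities in law
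\be\label{PT}
Y_t\overset{\rm d}=\Pois(\ka\Xc_t),\qquad X_t\overset{\rm d}=\Thin_{1/(1+\al)}(Y_t)
\ee
holds for all $t\geq0$ if it holds for $t=0$.

\medskip\noi
{\em Extinction versus unbounded growth} \cite[Lemma~5]{AS05}. Started in $\phi$, almost surely
\be\label{dich}
\Xc^\dagger_t=0\mbox{ for some }t\qquad\mbox{or}\qquad|\Xc^\dagger_t|\to\infty.
\ee
We let $\rho(\phi)$ denote the probability of the first alternative.

\medskip\noi
{\em The upper invariant measure} \cite[Theorem~4]{AS12}. The process $X$ has an invariant law $\ov\nu$ with
\be\label{nu}
\int\ov\nu(\di x)\,(1-(1+\al)\phi)^x=\rho(\phi).
\ee

\subsection{Main results}\label{S:main}

Let $\un\nu$ be the point mass on the empty configuration and let $\tau:=\inf\{t\geq0:X_t=0\}$.

\begin{theorem}{\bf(Complete convergence)}\label{T:cc}
Let $\La$ be a countable abelian group that contains an element of infinite order, let $q$ be any symmetric kernel, and let $a,b,c,d\geq0$ with $a+c>0$. Then, for every $x\in\Ei$,
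\be\label{cc}
\P^x[X_t\in\cdot\,]\underset{t\to\infty}{\Longrightarrow}\P^x[\tau<\infty]\,\un\nu+\P^x[\tau=\infty]\,\ov\nu.
\ee
If $|x|=\infty$, the limit is $\ov\nu$. Every invariant law on $\Ei$ is a convex combination of $\un\nu$ and $\ov\nu$.
\end{theorem}

The proof also describes when the two invariant laws differ.

\begin{theorem}{\bf(The critical process dies out)}\label{T:crit}
Let $\La,q,a,c$ be as in Theorem~\ref{T:cc} and let $b>0$. There is a $d_{\rm c}\in[0,b]$ such that the following holds. If $d<d_{\rm c}$, then $\P^{\de_0}[\tau=\infty]>0$ and $\ov\nu(\{0\})=0$. If $d\geq d_{\rm c}$, then every finite system dies out a.s.\ and $\ov\nu=\un\nu$.
\end{theorem}

The condition on the group in Theorem~\ref{T:cc} is sharp, and the symmetry of $q$ cannot be dropped.

\begin{proposition}{\bf(Counterexamples)}\label{P:counter}
Let $a=d=0$ and $b,c>0$. Then (\ref{cc}) fails for $x=\de_0$

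\smallskip\noi
{\bf(a)} on every countably infinite abelian torsion group, for a suitable symmetric kernel;

\smallskip\noi
{\bf(b)} on $\Z$, if $q(i,j)=1_{\{j=i+1\}}$ and $b<1$.
\end{proposition}

On general lattices, therefore, some condition on the initial law is needed. Homogeneity can be replaced by a much weaker one.

\begin{theorem}{\bf(Convergence without homogeneity)}\label{T:gen}
Let $(\La,q)$ be any lattice as in Section~\ref{S:defs}. Let $X_0$ be $\Ei$-valued and put $\eta(i):=\sum_j(X_0(j)\wedge1)P_1(j,i)$. If
\be\label{dense}
\lim_{\de\downarrow0}\ \sup_i\P[\eta(i)<\de]=0,
\ee
then $\P[X_t\in\cdot\,]\Rightarrow\ov\nu$ as $t\to\infty$.
\end{theorem}

If the law of $X_0$ is invariant under a transitive group of automorphisms of $(\La,q)$ and $X_0\neq0$ a.s., then the $\eta(i)$ are identically distributed, and a.s.\ positive by \cite[Lemma~31]{AS05}. So Theorem~\ref{T:gen} contains \cite[Theorem~5]{AS12}. It also applies, for example, to the walk with rate one along each edge of a connected graph of bounded degree, started in any state whose occupied sites are within bounded distance of every vertex.

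\subsection{Discussion and outline}\label{S:disc}

We follow the strategy of \cite{BG90} (see also \cite[Part~I]{Lig99}) of deriving from survival a condition on a bounded time interval. Four obstacles have to be overcome.

First, $X$ is not monotone. Section~\ref{S:sign} bounds its signed duality function by that of $Y$, using the comparison diffusions of \cite[Lemma~21]{AS12}. This already gives Theorem~\ref{T:gen}.

Second, $Y$ lacks positive correlations, since a particle that jumps to the right does not jump to the left. In Section~\ref{S:exit} we show that for Poisson initial laws, the particles leaving a slab form a Cox process whose intensity does have positive correlations.

Third, particles may leave a slab by jumps much longer than its width. This is where \cite{GH02,BN26} use assumptions on the tails. The main new step, Proposition~\ref{P:near}, shows for an arbitrary symmetric kernel that there are widths at which many particles land close to the slab.

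Fourth, the only symmetry available is $k\mapsto-k$, and the block construction of Section~\ref{S:block} controls a single coordinate. We use it only to obtain a surviving system of finite range with a tail bound on its extinction time. Particles are then steered to the origin in Section~\ref{S:return}, by a regeneration scheme that resembles the essential hitting times of \cite{GM12}.

Theorems~\ref{T:cc} and~\ref{T:crit} are proved in Section~\ref{S:limit}, and Proposition~\ref{P:counter} in Section~\ref{S:counter}. The torsion example is similar in spirit to the inhomogeneous examples of \cite{SS97}. We do not classify the limit laws for asymmetric kernels or nonabelian groups.

\section{Proofs}\label{S:proofs}

\subsection{Removing the signs}\label{S:sign}

Fix $\phi\in[0,1]^\La$ with $|\phi|<\infty$ and put
\[
F_t(x):=\E^x\big[(1-(1+\al)\phi)^{X_t}\big].
\]
For finitely supported $\phi\leq\frac12$ these are generating functions of the finite-dimensional marginals of $X_t$, so weak limits can be identified from the limits of $F_t$. If $\rho\equiv1$, then $F_t\to1$ and $\ov\nu=\un\nu$ by (\ref{dual}) and (\ref{nu}), so Theorems~\ref{T:cc} and~\ref{T:gen} hold. This covers the case $b=0$, by (\ref{dich}) and the bound $\E^\phi[|\Xc^\dagger_t|]\leq e^{st}|\phi|$. {\em From now on we assume $b>0$.}

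The next lemma rests on a variant of \cite[Lemma~26]{AS12}, for which we give a different proof.

\begin{lemma}{\bf(Bound on the duality function)}\label{L:sign}
There is a $\la\in(0,1]$ such that for all $x\in\Ei$ and $t\geq0$,
\[
\big|F_{t+2}(x)-\P^\phi[\Xc^\dagger_t=0]\big|\leq\E^\phi\big[(1-\la\Xc^\dagger_t)^{x\wedge1};\ \Xc^\dagger_t\neq0\big].
\]
\end{lemma}
{\bf Proof} By (\ref{dual}) and the Markov property, it suffices to show that for $|\psi|<\infty$,
\be\label{abs}
\E^\psi\Big[\prod_i\big|1-(1+\al)\Xc^\dagger_2(i)\big|^{x(i)}\Big]\leq(1-\la\psi)^{x\wedge1}.
\ee
Put $\beta:=|q|+m$. Let $\Xc^-(i)$ and $\Xc^+(i)$ start in $\psi(i)$ and solve one-dimensional equations with the same diffusion coefficient and Brownian motion as $\Xc^\dagger(i)$, and with drifts $u\mapsto-\beta u$ and $u\mapsto(|q|+s)(1-u)-mu$, respectively. By the comparison theorem, $\Xc^-\leq\Xc^\dagger\leq\Xc^+$. Hence
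\[
\big|1-(1+\al)\Xc^\dagger_2(i)\big|\leq1-Z_2(i),\qquad\mbox{where}\quad Z_t(i):=\Xc^-_t(i)\wedge\big(2-(1+\al)\Xc^+_t(i)\big)\in[0,1].
\]
The $Z_2(i)$ are independent, so (\ref{abs}) follows once $\E[Z_2(i)]\geq\la\psi(i)$.

Drop $i$ from the notation and write $z:=\psi(i)$. We have $\E[\Xc^-_t]=e^{-\beta t}z$ and
\[
\tfrac{\di}{\di t}\E[(\Xc^-_t)^2]=2r\E[\Xc^-_t]-2(\beta+r)\E[(\Xc^-_t)^2].
\]
Thus $\E[(\Xc^-_1)^2]\geq2\de z$ with $\de:=re^{-2(\beta+r)}$. Since $u^2\leq\de u+1_{\{u\geq\de\}}$ on $[0,1]$, we get $\P[\Xc^-_1\geq\de]\geq\de z$. By the Markov property and comparison, $\E[Z_2]\geq\de z\,\E'[Z_1]$, where under $\E'$ the pair $(\Xc^-,\Xc^+)$ starts in $(\de,1)$.

It remains to see that $\E'[Z_1]>0$. Clearly $\Xc^-_1>0$ with positive probability. Moreover $(1+\al)\Xc^+_1<2$ a.s. This is trivial if $\al<1$. If $\al=1$, then $m\geq b>0$, and in that case $\Xc^+_1<1$ a.s.\ from any initial state by \cite[Lemma~23]{AS12}.\qed

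\noi
{\bf Proof of Theorem~\ref{T:gen}} Condition on $X_0=x$. For $t\in[0,1]$ put
\[
u_t(i):=\la e^{-(m+r)(1-t)}\sum_j(x(j)\wedge1)P_{1-t}(j,i).
\]
Then $u_t\leq1$, because the counting measure is invariant for $P_t$. By It\^o's formula, $W_t:=\li u_t,\Xc^\dagger_t\re$ has drift at least $rW_t$, and its quadratic variation grows at rate at most $2rW_t$. So $e^{-W_t}$ is a supermartingale, and with $\la':=\la e^{-(m+r)}$,
\[
\E^\psi\big[(1-\la\Xc^\dagger_1)^{x\wedge1}\big]\leq\E^\psi[e^{-W_1}]\leq e^{-\la'\li\eta,\psi\re}\qquad(|\psi|<\infty).
\]
Let $\eps(\de)$ be the supremum in (\ref{dense}). If $\li\eta,\psi\re<\de|\psi|/2$, then $\li1_{\{\eta<\de\}},\psi\re>|\psi|/2$, which has probability at most $2\eps(\de)$ by Markov's inequality. Lemma~\ref{L:sign} and the Markov property now give
\[
\big|\E[F_{t+3}(X_0)]-\P^\phi[\Xc^\dagger_{t+1}=0]\big|\leq2\eps(\de)+\E^\phi\big[e^{-\la'\de|\Xc^\dagger_t|/2};\ \Xc^\dagger_t\neq0\big].
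\]
Let $t\to\infty$, using (\ref{dich}), and then $\de\downarrow0$. This shows that $\E[F_t(X_0)]\to\rho(\phi)$.\qed

\subsection{Finite systems without annihilation}\label{S:graph}

In Sections~\ref{S:graph}--\ref{S:limit}, $\La$ and $q$ are as in Theorem~\ref{T:cc}, so that $\Xc^\dagger=\Xc$. We write $q(A):=\sum_{k\in A}q(k)$. For finite $y$, let $\ext(y)$ be the probability that $Y$ started in $y$ dies out. By (\ref{PT}) and (\ref{dich}),
\be\label{rhoext}
\E\big[\ext(\Pois(\ka\phi))\big]=\lim_{t\to\infty}\E^\phi\big[e^{-\ka|\Xc_t|}\big]=\rho(\phi).
\ee
Since $\R$ is divisible and $\La$ contains a copy of $\Z$, there is a nonzero homomorphism $h:\La\to\R$. Since the support of $q$ generates $\La$, there is a $k_*$ with $q(k_*)>0$ and $h(k_*)>0$. We define slabs
\[
D_L:=\{i\in\La:|h(i)|\leq L\}.
\]

We construct all finite systems $Y$ from one family of independent Poisson clocks. To each site $i$ and level $n\geq1$ attach a birth clock of rate $s$, a death clock of rate $m+2r(n-1)$, and for each $k$ a clock of rate $q(k)$ that moves a particle from $i$ to $i+k$. A clock at level $n$ acts only if its site holds at least $n$ particles. The process {\em restricted to} $D\subset\La$, denoted by $Y^D$, is obtained by deleting all particles that start or land outside $D$. It uses only clocks in $D$, and it is pathwise increasing in $D$ and in the initial state.

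Let $\si\neq0$ be a finite configuration, which we call a {\em seed}, and let $\si_j$ be its translate by $j$. Since $s>0$ and $q$ is irreducible, there is a finite set $\Ga\ni0$ such that
\be\label{seed}
p:=\P^{\de_0}[Y^\Ga_1\geq\si]>0.
\ee
The {\em cell} of a space-time point $(t,j)$ is $(t,t+1]\times(j+\Ga)$. We call $(t,j)$ {\em fertile} if the process restricted to $j+\Ga$ and started at time $t$ in $\de_j$ dominates $\si_j$ at time $t+1$. This depends only on the clocks in the cell.

If $\ext(\de_0)=1$, then $\ext\equiv1$ by (\ref{seed}), so $\rho\equiv1$. This case has been dealt with. {\em Until the end of the proof of Theorem~\ref{T:cc} we assume $\ext(\de_0)<1$.}

\begin{lemma}{\bf(Large systems survive)}\label{L:large}
One has $\ext(y)\to0$ uniformly as the number of sites occupied by $y$ tends to infinity. In particular, $\rho(u1_\De)\to0$ as $|\De|\to\infty$, for each $u\in(0,1]$.
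\end{lemma}
{\bf Proof} By L\'evy's zero-one law, $\ext(Y_t)\to0$ a.s.\ on survival. So for each $\eps>0$ there is a seed with $\ext(\si)\leq\eps$. If $y$ occupies $n|\Ga|^2$ sites, then $n$ of them have disjoint cells at time zero, whence $\ext(y)\leq\eps+(1-p)^n$. The second claim follows from (\ref{rhoext}).\qed

\subsection{Exits from a slab}\label{S:exit}

Let $\De=-\De$ be finite and let $L$ be so large that $\De\subset D_L$. Let $Y^L:=Y^{D_L}$ start in $\Pois(\ka1_\De)$. An {\em exit} is a point $(t,j)$ such that a particle of $Y^L$ jumps at time $t$ to $j\notin D_L$. We denote the point process of exits by $\Xi_L$.

Start $\Xc$ in $1_\De$. For finite $D\supset\De$, let $\Xc^D$ solve (\ref{sde}) for $i\in D$, with the same initial state and Brownian motions, and with the coordinates outside $D$ held at zero. The drift of each coordinate is increasing in the other coordinates. By the Yamada--Watanabe comparison argument (cf.\ \cite[Lemma~18]{AS05}), $\Xc^D$ therefore increases with $D$, and $\Xc^D\leq\Xc$. Let $\Xc^L$ be its limit as $D\uparrow D_L$, and define a random measure by
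\[
I_L(\di t\times\{j\}):=\ka\sum_{i\in D_L}\Xc^L_t(i)q(j-i)\,\di t\qquad(t>0,\ j\notin D_L).
\]
Its density at each site is at most $\ka|q|$. Since $\Xc^L\leq\Xc$ and $\int_0^t|\Xc_u|\di u<\infty$, dominated convergence gives
\be\label{early}
I_L\big((0,t]\times\La\big)\underset{L\to\infty}{\longrightarrow}0\quad\mbox{a.s.}\qquad(t<\infty).
\ee

\begin{lemma}{\bf(The exit process)}\label{L:cox}

\noi{\bf(a)} $\Xi_L$ has the law of a Poisson process with random intensity $I_L$.

\smallskip\noi{\bf(b)} For measurable sets $A,A'$ and $u,u'>0$,
\[
\P[I_L(A)<u]\,\P[I_L(A')<u']\leq\P[I_L(A)<u,\ I_L(A')<u'].
\]
{\bf(c)} The total mass satisfies $\limsup_{L\to\infty}\P[|I_L|\leq M]\leq\rho(1_\De)$ for each $M<\infty$.
\end{lemma}
{\bf Proof} (a) Let $D\supset\De$ be finite and $f:\La\setminus D\to[0,1]$. Let $G_f$ be the generator of $Y^D$, modified so that a jump to $j\notin D$ kills the whole process with probability $f(j)$. Let $\Gi_f$ be the generator of (\ref{sde}) on $[0,1]^D$ with the outside coordinates held at $f$. Put
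\[
\Psi(y,u):=(1-u)^y,\qquad\Phi(\psi,u):=e^{-\ka\li\psi,u\re},\qquad k_f(\psi):=\ka\sum_{i\in D,\,j\notin D}\psi(i)q(j-i)f(j).
\]
We claim that
\be\label{gens}
G_f\Psi(\cdot,u)(y)=\Gi_f\Psi(y,\cdot)(u),\qquad\Gi_f\Phi(\psi,\cdot)(u)=(\Gi_0-k_f)\Phi(\cdot,u)(\psi).
\ee
The first identity is the computation behind (\ref{dual}), except that jumps from $i\in D$ to $j\notin D$ contribute $q(j-i)y(i)(u(i)-f(j))(1-u)^{y-\de_i}$ to both sides. For the second, $r\ka=s$ gives
\[
\begin{split}
\frac{\Gi_f\Phi(\psi,\cdot)(u)}{\Phi(\psi,u)}={}&-k_f(\psi)-\ka\sum_{i,j\in D}q(j-i)\psi(i)u(j)+\ka(|q|+m)\li\psi,u\re\\
&-\ka s\sum_{i\in D}\psi(i)(1-\psi(i))u(i)(1-u(i)),
\end{split}
\]
and all terms but the first are symmetric in $\psi$ and $u$.

The expressions in (\ref{gens}) are bounded by a multiple of $1+|y|^2$, and $|Y^D|$ is dominated by a Yule process. So (\ref{gens}) implies the corresponding dualities of semigroups \cite[Corollary~2]{AS09}, where killing is a jump to a cemetery at which $\Psi$ and $\Phi$ vanish. Now let $(f_t)_{t\leq T}$ be piecewise constant. Let $\Ui$ start in $0$ and have generator $\Gi_{f_{T-t}}$ at time $t$. Applying the two dualities interval by interval, we obtain
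\[
\E\Big[\prod_{(t,j)}(1-f_t(j))\Big]=\E\big[(1-\Ui_T)^{\Pois(\ka1_\De)}\big]=\E\big[e^{-\ka\li1_\De,\Ui_T\re}\big]=\E\big[e^{-\int_0^Tk_{f_t}(\Xc^D_t)\di t}\big],
\]
where the product runs over the jumps out of $D$ up to time $T$. Take $f_t=0$ on $D_L$ and let $D\uparrow D_L$. Eventually $Y^D=Y^L$ on $[0,T]$, so the limit identifies the generating functional of $\Xi_L$.

(b) This is an instance of a known property of cooperative diffusions, cf.\ \cite{HP91}. Let $\beta_i$ be the drift of $\Xc^D(i)$. Consider the chain that, in a time step $1/(2rN)$, replaces the coordinates $\psi(i)$ by independent variables $N^{-1}{\rm Bin}\big(N,\psi(i)+\beta_i(\psi)/(2rN)\big)$. For large $N$ the success probabilities lie in $[0,1]$ and increase with $\psi$. The path of the chain is then an increasing function of independent uniform variables, so its increasing functionals are positively correlated. The chains converge in law to $\Xc^D$ as $N\to\infty$ \cite[Section~7.4]{EK86}. Association of random vectors is preserved under convergence in law \cite{EPW67}. Letting $N\to\infty$, then $D\uparrow D_L$, and then the time horizon tend to infinity, we find that $(I_L(A),I_L(A'))$ is associated.

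(c) From any nonzero state in $D_L$, the probability of an exit within unit time is bounded below, since one particle can make repeated jumps by $k_*$. So if there is no exit, the unrestricted process dies out a.s. By (a) and (\ref{rhoext}),
\[
\E[e^{-|I_L|}]=\P[\Xi_L=0]\leq\rho(1_\De).
\]
On the event that $\Xc$ dies out, which has probability $\rho(1_\De)$, we have $|I_L|\to0$ by (\ref{early}). Hence $\E[e^{-|I_L|};\ \Xc\mbox{ survives}]\to0$.\qed

\subsection{Bounded overshoot}

Let $I^{\rm near}_L$ and $I^{\rm far}_L$ be the masses that $I_L$ gives to $(0,\infty)\times\{L<|h|\leq5L\}$ and to $(0,\infty)\times\{|h|>5L\}$. We call exits in these sets near and far.

\begin{proposition}{\bf(Many near exits)}\label{P:near}
For each $\eps\in(0,\frac12)$ there is a finite $\De=-\De$ such that, for each $M<\infty$, there are arbitrarily large $L$ with $\P[I^{\rm near}_L<M]\leq\eps$.
\end{proposition}
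{\bf Proof} We use the following remark repeatedly. Let $\xi=\Pi(\zeta)$, where $\Pi$ is a rate one Poisson process and $\zeta\in[0,\infty]$ need not be independent of $\Pi$. For all $M,\de>0$ there is an $M'$, depending only on $M$ and $\de$, such that
\be\label{count}
\P[\xi\geq M]\geq\P[\zeta\geq M']-\de\qquad\mbox{and}\qquad\P[\zeta\geq M]\geq\P[\xi\geq M']-\de.
\ee
By Lemma~\ref{L:cox}~(a), this applies to $\xi=\Xi_L(A)$ and $\zeta=I_L(A)$. By the time change theorem for counting processes, it also applies when $\xi$ is the number of jumps of $Y^L$ with increment in a set $J$, and $\zeta=q(J)V_L$, where
\[
V_L:=\int_0^\infty|Y^L_t|\,\di t.
\]

Choose $\De$ with $\rho(1_\De)<\eps^2/8$, and a seed with $\P[\Pois(\ka1_\De)\leq\si]\geq\frac34$. Let $\Ga,p$ be as in (\ref{seed}). Suppose that the claim fails. Then there are $M$ and $L_*$, with $\De\cup\Ga\subset D_{L_*}$, such that
\be\label{contra}
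\P[I^{\rm near}_L<M]>\eps\qquad(L\geq L_*).
\ee

\noi{\em Step 1: no single scale carries many jumps.} There is an $M_1<\infty$ such that
\be\label{shell}
L\geq L_*,\quad\P[V_L\geq w]\geq1-\eps/2,\quad R\geq2L\qquad\mbox{imply}\qquad w\,q(\{R<|h|\leq2R\})\leq M_1.
\ee
Indeed, $V_{R/2}\geq V_L$, and every jump of $Y^{R/2}$ with increment in the shell $\{R<|h|\leq2R\}$ is a near exit from $D_{R/2}$. If the product in (\ref{shell}) were large, two applications of (\ref{count}) with $\de=\eps/4$ would give $\P[I^{\rm near}_{R/2}\geq M]\geq1-\eps$, contrary to (\ref{contra}).

\medskip\noi{\em Step 2: all long scales together carry many jumps.} For any $N'$, formula (\ref{contra}) and Lemma~\ref{L:cox}~(b),~(c) show that for large $L$,
\[
\eps\,\P[I^{\rm far}_L<N']\leq\P[|I_L|<N'+M]\leq\eps^2/8.
\]
Far exits have increments in $\{|h|>4L\}$. Applying (\ref{count}) twice with $\de=\eps/16$, we find for each $N$ an $L_0\geq L_*$ and a $w_0\in(0,\infty)$ such that $\P[V_{L_0}\geq w_0]\geq1-\eps/4$ and $w_0\,q(\{|h|>4L_0\})=2N$. Choose a {\em finite} set $F\subset\La$ such that
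\[
\mu(R):=q\big(F\cap\{|h|>R\}\big)\qquad\mbox{satisfies}\qquad w_0\,\mu(4L_0)\geq N.
\]

\noi{\em Step 3: iteration.} Put $w_n:=4^nw_0$ and $N_n:=2^nN$. We construct $L_1,L_2,\ldots$ with $L_{n+1}\geq2L_n$ and
\be\label{ind}
w_n\,\mu(4L_n)\geq N_n,\qquad\P[V_{L_n}\geq w_n]\geq1-\frac\eps4-C\sum_{k<n}N_k^{-1/3},
\ee
where $C$ depends only on $M_1$ and $p$. We take $N\geq16M_1$ so large that $C\sum_{k\geq0}N_k^{-1/3}\leq\eps/4$. Since $\mu(R)=0$ for large $R$, (\ref{ind}) is the desired contradiction.

Assume (\ref{ind}) for $n$ and write $L:=L_n$, $w:=w_n$. Then (\ref{shell}) applies to $L$ and $w$. Let $R$ be the smallest of $8L,16L,32L,\ldots$ for which
\[
J:=F\cap\{4L<|h|\leq R\}\qquad\mbox{satisfies}\qquad w\,q(J)\geq N_n/4,
\]
and put $L_{n+1}:=2R$. The set $\{R/2<|h|\leq8R\}$ consists of four shells. By (\ref{shell}) and the minimality of $R$,
\[
w\,\mu(8R)\geq N_n-N_n/4-4M_1\geq N_n/2.
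\]
This is the first inequality in (\ref{ind}) for $n+1$.

For the second, we show that the jumps with increment in $J$ found four disjoint colonies. Put $K:=\lceil N_n^{1/3}\rceil$. The probability that $Y^L$ makes fewer than $K$ such jumps is at most $\P[V_L<w]+\P[\Pi(N_n/4)<K]$. All these jumps leave $D_L$, so their increments do not affect $Y^L$. Given $Y^L$ and the times and origins of the jumps, the increments are therefore i.i.d.\ with law $q(\cdot)/q(J)$ on $J$. For each $u\in\R$, the set $\{k\in J:|h(k)-u|\leq4L\}$ is covered by two shells as in (\ref{shell}), so it has probability at most $8M_1/N_n$. Thus, outside an event of probability at most $4M_1K^2/N_n$, the values of $h$ at the first $K$ increments differ pairwise by more than $4L$.

In that case, if $(t_1,j_1),\ldots,(t_K,j_K)$ are the corresponding exits, the slabs $j_l+D_L$ are disjoint from each other and from $D_L$, and lie in $D_{2R}$. Start a process at time $t_l$ in $\de_{j_l}$, restricted to $j_l+D_L$. Given the clocks in $D_L$, these $K$ processes are independent, and their sum is dominated by $Y^{2R}$. By monotonicity and the choice of $\si$,
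\[
\P^\si[V_L\geq w]\geq\P[V_L\geq w]-\tfrac14\geq\tfrac12.
\]
So each of the $K$ processes has occupation time at least $w$ with probability at least $p/2$. If four of them do, then $V_{2R}\geq4w$. Hence
\[
\P[V_{2R}<4w]\leq\P[V_L<w]+\P[\Pi(N_n/4)<K]+4M_1K^2/N_n+\P[{\rm Bin}(K,p/2)<4].
\]
The last three terms add up to at most $CN_n^{-1/3}$, which completes the induction.\qed

\subsection{Block construction}\label{S:block}

For finite $S=-S\subset\La$ and $d'>0$, the {\em truncated process} $Y'$ is obtained from $Y$ by deleting each particle that makes a jump with increment outside $S$, and by adding death clocks of rate $d'$ at all sites and levels. It has the same monotonicity properties as $Y$, and $Y'\leq Y$.

\begin{lemma}{\bf(Moving a seed)}\label{L:move}
For each $\eps>0$ there are a seed $\si$, a set $\Ga$ as in (\ref{seed}), and $L,T,S,d'$ with $\Ga\subset D_L$ and $\Ga-\Ga\subset S$, such that the following holds. Start $Y'$ in $\si$ and restrict it to $D_{6L}$. For each of the three sets
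\[
A_\pm:=[0,T]\times\{L<\pm h\leq5L\},\qquad A_0:=[T/2,T]\times D_L,
\]
the probability that $Y'_t\geq\si_j$ for some $(t,j)$ in the set is at least $1-\eps$.
\end{lemma}
{\bf Proof} We prove this with $5\eps$ in place of $\eps$, for small $\eps$. Take $\De$ from Proposition~\ref{P:near} applied to $\eps^4$. Choose $\si$ with $\P[\Pois(\ka1_\De)\leq\si]\geq1-\eps$, then $\Ga$ and $p$, and then $n$ with $(1-p)^n\leq\eps$. Put $C_0:=\ka|q||\Ga|^2$ and choose $M>nC_0$ such that $e^{-M}\leq\eps$ and $\P[\Pi(M-nC_0)<n]\leq\eps$. We first consider the untruncated process started in $\Pois(\ka1_\De)$.

Let $I^\pm(t):=I_L((0,t]\times\{L<\pm h\leq5L\})$. The processes $I^+$ and $I^-$ have the same law. By Lemma~\ref{L:cox}~(b), there are arbitrarily large $L$ with
\[
\P[I^+(\infty)<2M]^2\leq\P[I^{\rm near}_L<4M]\leq\eps^4.
\]
For such $L$, let $T_0$ be the least integer with $\P[I^+(T_0)<M]\leq\eps$. By minimality and Lemma~\ref{L:cox}~(b),
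\[
\eps\,\P[I^+(\infty)-I^+(T_0-1)<M]\leq\P[I^+(\infty)<2M]\leq\eps^2.
\]
So with probability at least $1-\eps-e^{-M}$ there is an exit after time $T_0-1$, in which case $Y^L_{T_0-1}\neq0$. Put $T:=T_0+1$. By (\ref{early}), $T\to\infty$ as $L\to\infty$. We fix $L$ so large that $\Ga\subset D_L$ and $[T/2,T-2]$ contains $n$ integers.

At each of these integer times at which $Y^L\neq0$, pick an occupied site. Given the past, the resulting point is fertile with probability $p$. So the event for $A_0$ has probability at least $1-3\eps$.

For $A_+$, go through the exits in $(0,T_0]\times\{L<h\leq5L\}$ in order of time, and retain an exit if its cell is disjoint from the cells of those already retained. By Lemma~\ref{L:cox}~(a), we may compute the law of the number retained by conditioning on $I_L$. Each retained point blocks a set of later points of intensity at most $C_0$. So if $I^+(T_0)\geq M$ and fewer than $n$ points are retained, then the compensator of the number retained is at least $M-nC_0$. By time change, at least $n$ exits are retained with probability at least $1-2\eps$.

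The cells of the first $n$ retained exits are disjoint, begin at stopping times of the clocks, and have locations known at those times. (If there are fewer than $n$, add fixed disjoint cells after time $T$.) By the exponential formula for predictable integrands of a Poisson process, the clocks in these cells, shifted to the origin, are independent copies of the clocks in $(0,1]\times\Ga$. So the probability that none of the $n$ points is fertile is $(1-p)^n$. Hence the event for $A_+$, and by symmetry that for $A_-$, has probability at least $1-3\eps$.

By monotonicity, replacing the initial state by $\si$ costs at most $\eps$. Since a finite system makes finitely many transitions up to time $T$, truncation costs at most $\eps$ if $S$ is large and $d'$ small.\qed

\begin{proposition}{\bf(Truncation)}\label{P:trunc}
There are $S$, $d'>0$ and $C<\infty$ such that the extinction time $\zeta$ of $Y'$ started in $\de_0$ satisfies
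\[
\theta:=\P[\zeta=\infty]>0\qquad\mbox{and}\qquad\P[t<\zeta<\infty]\leq Ce^{-t/C}\quad(t\geq0).
\]
\end{proposition}
{\bf Proof} Apply Lemma~\ref{L:move} with a small $\eps$. For $k\in\Z$, let $\Sigma_k:=\{|h-kL|\leq12L\}$, and let $E_k$ be the set of configurations that dominate some $\si_j$ with $|h(j)-kL|\leq5L$. Call a finite configuration {\em $k$-good} if $Y'$, started from it and restricted to $\Sigma_k$, visits $E_k$ during $[0,T]$ with probability at least $1-\sqrt\eps$. This property is increasing and holds on $E_k$.

Let $k'=k\pm1$. Suppose that at a stopping time in $[0,T]$ we have a seed $\si_j$ with $|h(j)-kL|\leq5L$. We move it repeatedly by Lemma~\ref{L:move}, each time restarting from the first suitable seed that appears. If $|h(j)-k'L|>4L$, we use $A_+$ or $A_-$ to move towards $k'L$. Otherwise we use $A_0$. We stop after the first move that ends at a time $\geq2T$, which is then at most $3T$.

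Every move starts with $|h(j)-k'L|\leq6L$, so it takes place in $\Sigma_{k'}$, and it ends with $|h(j)-k'L|\leq5L$. There are at most four moves of type $A_0$, at most two other moves before the first of them, and at most one between consecutive ones. Thus the process started from the seed and restricted to $\Sigma_{k'}$ visits $E_{k'}$ during $[2T,3T]$ with probability at least $1-9\eps$. By the Markov property and Markov's inequality, it is $k'$-good at time $2T$ with probability at least $1-9\sqrt\eps$. We conclude:

\begin{quote}
Started in a $k$-good state and restricted to $\{|h-kL|\leq13L\}$, the process $Y'$ is both $(k-1)$-good and $(k+1)$-good at time $2T$ with probability at least $1-19\sqrt\eps$.
\end{quote}

Call $(k,n)$ successful if $Y'_{2nT}$ is not $k$-good, or if the event just described occurs for the process restarted from $Y'_{2nT}$. Given the past up to time $2nT$, these events are $26$-dependent in $k$. By \cite{LSS97} (see \cite[Theorem~B26]{Lig99}), their indicators dominate i.i.d.\ Bernoulli variables whose density tends to one as $\eps\downarrow0$. With extra randomness, we construct such variables level by level, independent of the past. In the resulting oriented site percolation, goodness propagates along open paths. For small $\eps$, the cluster of a site is infinite with positive probability, and the probability that it is finite with height above $n$ decays exponentially in $n$ \cite[Theorem~B24]{Lig99}.

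We finish with the restart argument of \cite{Dur84}. Since $\Ga-\Ga\subset S$, from any nonzero state $Y'$ contains a seed $2T$ time units later, and so is $k$-good for some $k$, with probability bounded below. If this happens, follow the percolation cluster of the corresponding site. If it does not, or once that cluster has died, try again, unless $Y'$ is extinct. Each attempt lasts forever with probability bounded below, and the durations of failed attempts have uniformly exponential tails. So $\theta>0$, and on $\{\zeta<\infty\}$ the time $\zeta$ is at most a geometric sum of such durations.\qed

\subsection{Particles near the origin}\label{S:return}

\begin{proposition}{\bf(Tightness)}\label{P:tight}
For each finite $y$, as the finite set $B$ increases to $\La$,
\be\label{tight}
\limsup_{t\to\infty}\P^y\big[Y\mbox{ survives and }Y_t=0\mbox{ on }B\big]\longrightarrow0.
\ee
\end{proposition}
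{\bf Proof} Let $Y'$ be as in Proposition~\ref{P:trunc}. Call $(t,i)\in\N\times\La$ {\em immortal} if $Y'$ started at time $t$ in $\de_i$ survives. A {\em search} in $Y$ or $Y'$, begun at an integer time $t$, is the following procedure. If the process is extinct, give up. Otherwise pick an occupied site $i$, using only the past and independent randomness. If $(t,i)$ is immortal, output it. If not, repeat from the first integer time at which the truncated process from $(t,i)$ is extinct. Given the past, each pick succeeds with probability $\theta$. So a.s.\ there is an output $(U,J)$ if and only if the process survives.

The output of a search in $Y$ takes countably many values. By monotonicity and translation invariance, it therefore suffices to prove (\ref{tight}) for $Y'$ started in $\de_0$. This process lives on the finitely generated group $\La'$ generated by its jumps. Let $i\mapsto\bar\imath$ be a homomorphism from $\La'$ onto some $\Z^\ell$ with finite kernel. Here $\ell\geq1$, since $Y'$ can change the value of $h$. We measure distances by the Euclidean norm of the images.

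\medskip\noi{\em Step 1: tail bounds.} Let $Y'$ start with at most two particles and begin a search at time $0$ or $1$. By Proposition~\ref{P:trunc}, $\E[e^{\beta\lceil\zeta\rceil};\zeta<\infty]<1$ for some $\beta>0$. Summing over the number of failed picks shows that $U$ has an exponential tail. By comparison with branching random walk with bounded jumps, the probability that $Y'_t$ has a particle farther than $u$ from the initial particles is at most $2e^{C't-u}$, for some $C'$. Distinguishing whether $U\leq u/(2C')$, we see that the distance from $J$ to the initial particles also has an exponential tail. Both bounds are uniform in the initial positions and in the rule for picking.

\medskip\noi{\em Step 2: drift in any direction.} Start $Y'$ in $\de_0$ and begin the search at time $1$. For $j\in\La'$ with $\bar\jmath\neq0$, {\em rule $j$} makes all picks uniformly among the occupied sites, except that the first pick is $j$ on the event $H_j:=\{Y'_1=\de_j+\de_{-j}\}$. Note that $\P[H_j]>0$. Let $v_j$ be the mean of $\bar J$ under rule $j$, given survival. We claim that for each unit vector $\xi\in\R^\ell$ there is a $j$ with $\xi\cdot v_j>0$.

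By the symmetry $i\mapsto-i$, the complement of $H_j$ contributes zero to $v_j$. Condition on $H_j$, where $\xi\cdot\bar\jmath>0$. Suppressing coalescence between the two families can only increase the process, so it survives with probability at most $2\theta-\theta^2$. With probability $\theta$ the first pick succeeds, and then $J=j$. On the rest of the survival event, $\xi\cdot\bar J$ is at least $-\xi\cdot\bar\jmath$ minus the distance from $J$ to $\{j,-j\}$. By Step~1,
\[
\E[\xi\cdot\bar J;\mbox{ survival}\,|\,H_j]\geq\theta\,\xi\cdot\bar\jmath-(\theta-\theta^2)\,\xi\cdot\bar\jmath-C''=\theta^2\,\xi\cdot\bar\jmath-C'',
\]
with $C''$ independent of $j$. Taking $\xi\cdot\bar\jmath$ large proves the claim. By compactness, there are finitely many rules and a $\de>0$ such that each unit vector $\xi$ satisfies $\xi\cdot v_j\geq3\de$ for one of them.

\medskip\noi{\em Step 3: steering.} The event $\{(U,J)=(t,i)\}$ is the intersection of an event determined before time $t$ with the event that $(t,i)$ is immortal, and it implies that $(0,0)$ is immortal. Let $\ov\P$ be the law conditioned on $(0,0)$ being immortal. It follows that under $\ov\P$, given $(U,J)$, the clocks after time $U$ seen from $(U,J)$ again have law $\ov\P$.

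We can therefore iterate, restarting from a single particle at each output. This gives a Markov chain $(U_n,J_n)_{n\geq0}$ of immortal points, started in $(0,0)$, with $U_{n+1}\geq U_n+1$ and $Y'_{U_n}(J_n)\geq1$. When $\bar J_n=z\neq0$ we use a rule suited to $\xi=-z/|z|$, and when $z=0$ any one of our finitely many rules. Since
\[
|z+w|-|z|\leq-\xi\cdot w+\frac{|w|^2}{2|z|}\qquad(w\in\R^\ell),
\]
there are $R<\infty$ and $\de'>0$ such that the increments of $|\bar J_n|+\de'U_n$ have conditional mean at most $-\de$ while $J_n$ is outside the finite set $B_0:=\{i\in\La':|\bar\imath|\leq R\}$. The increments have uniformly exponential tails. So for small $\beta>0$, the process $\exp(\beta(|\bar J_n|+\de'U_n))$ is a supermartingale outside $B_0$. Hence the gaps between successive times $U_n$ with $J_n\in B_0$ have uniformly exponential conditional tails.

These times are distinct integers, the first being $0$. Summing over the last one before $t-u$, we see that the probability that none lies in $[t-u,t]$ tends to zero as $u\to\infty$, uniformly in $t$. If one does, then $Y'_t$ dominates a nonzero process started from one of at most $(u+1)|B_0|$ points of $([t-u,t]\cap\N)\times B_0$. For fixed $u$, the probability that any of these processes has a particle outside $B$ at time $t$ tends to zero as $B\uparrow\La$, uniformly in $t$.\qed

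\subsection{Long-time limit law}\label{S:limit}

\begin{lemma}{\bf(Upper bound without annihilation)}\label{L:mono}
For finite $y$ and $\phi\in[0,1]^\La$ with $|\phi|<\infty$,
\[
\limsup_{t\to\infty}\E^\phi\big[(1-\Xc_t)^y\big]\leq\rho(\phi)+\ext(y).
\]
\end{lemma}
{\bf Proof} Fix $\eps>0$. If $Y$ starts in $\Pois(\ka\phi)$, then (\ref{PT}) gives, for finite $B$,
\[
\P[Y_t=0\mbox{ on }B]=\E^\phi\big[e^{-\ka\li\Xc_t,1_B\re}\big]=\E^\phi\big[(1-\Xc_t)^{\Pois(\ka1_B)}\big].
\]
By Proposition~\ref{P:tight} and (\ref{rhoext}), we can choose $B$ such that the limit superior of the left-hand side is at most $\rho(\phi)+\eps$. Choose a finite $z$ with $\P[\Pois(\ka1_B)\leq z]\geq1-\eps$. By (\ref{dual}) and the symmetry of $q$,
\be\label{z}
\limsup_{t\to\infty}\E^z\big[(1-\phi)^{Y_t}\big]=\limsup_{t\to\infty}\E^\phi\big[(1-\Xc_t)^z\big]\leq\rho(\phi)+2\eps.
\ee
Now start $Y$ in $y$. By Proposition~\ref{P:tight}, a.s.\ on survival some finite set is occupied at infinitely many integer times. At each such time $n$, the conditional probability that $Y_{n+1}\geq z$ is bounded below. So a.s.\ on survival, $Y_n\geq z$ for some $n$. The strong Markov property, monotonicity and (\ref{z}) give
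\[
\limsup_{t\to\infty}\E^y\big[(1-\phi)^{Y_t}\big]\leq\ext(y)+\rho(\phi)+2\eps.
\]
Apply (\ref{dual}) once more and let $\eps\downarrow0$.\qed

We now return to $X$. Let $\tau_n$ be the first time at which $X$ occupies at least $n$ sites.

\begin{lemma}{\bf(Extinction versus spreading)}\label{L:spread}
For finite $x$ and $n\geq1$, one has $\P^x[\tau\wedge\tau_n<\infty]=1$.
\end{lemma}
{\bf Proof} Before $\tau_n$, the drift of $|X_t|$ is at most $b|X_t|-r(|X_t|^2/n-|X_t|)$. This is at most $-1$ when $|X_t|$ exceeds some constant $K$. So on $\{\tau_n=\infty\}$, a.s.\ $|X_t|\leq K$ at arbitrarily large times. From a nonzero state with at most $K$ particles, the following has probability bounded below: within unit time a particle splits, one of its offspring jumps by $k_*$ and splits, and so on $n$ times, while nothing else happens. This occupies $n$ distinct sites.\qed

\noi
{\bf Proof of Theorem~\ref{T:cc}} Let $\la$ be as in Lemma~\ref{L:sign}. By Lemma~\ref{L:large},
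\[
\omega_n:=\sup_{A\subset\La,\ |A|=n}\E\big[\ext(\Thin_\la(1_A))\big]\underset{n\to\infty}{\longrightarrow}0.
\]
Suppose that $x\in\Ei$ occupies all sites of a set $A$ with $|A|=n$. Lemma~\ref{L:sign} gives
\[
\big|F_{t+2}(x)-\P^\phi[\Xc_t=0]\big|\leq\E^\phi\big[(1-\Xc_t)^{\Thin_\la(1_A)}\big]-\P^\phi[\Xc_t=0].
\]
Since $\P^\phi[\Xc_t=0]\to\rho(\phi)$, Lemma~\ref{L:mono} yields
\be\label{omega}
\limsup_{t\to\infty}|F_t(x)-\rho(\phi)|\leq\omega_n.
\ee

If $|x|=\infty$, then (\ref{omega}) holds for every $n$, so the law of $X_t$ converges to $\ov\nu$. By (\ref{nu}) and Lemma~\ref{L:large},
\be\label{nozero}
\ov\nu(\{0\})\leq\inf_{|\De|<\infty}\rho(\tfrac121_\De)=0.
\ee
Since $\{0\}$ is closed, $\P^x[\tau<\infty]=\lim_t\P^x[X_t=0]\leq\ov\nu(\{0\})=0$. This proves (\ref{cc}) for infinite $x$.

If $|x|<\infty$, then Lemma~\ref{L:spread}, the strong Markov property at $\tau\wedge\tau_n$, and (\ref{omega}) give
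\[
\limsup_{t\to\infty}\Big|F_t(x)-\P^x[\tau<\tau_n]-\P^x[\tau_n<\tau]\,\rho(\phi)\Big|\leq\omega_n.
\]
As $X$ does not explode, $\P^x[\tau<\tau_n]\uparrow\P^x[\tau<\infty]$, and (\ref{cc}) follows. Integrating (\ref{cc}) against an invariant law proves the last assertion.\qed

\noi
{\bf Proof of Theorem~\ref{T:crit}} By the thinning relation in (\ref{PT}), if $Y$ survives from $\de_0$ with positive probability, then so does $X$. In this case (\ref{nozero}) holds. Otherwise $\ext\equiv1$ and $\ov\nu=\un\nu$. Then $X$ dies out from every finite $x$, because $\Thin_{1/(1+\al)}(x)=x$ with positive probability.

Changing $d$ affects $Y$ only through $m=\al b+d$. By monotonicity, the values of $d\geq0$ for which $Y$ survives form an initial interval, possibly empty. It is contained in $[0,b]$, since $\E^{\de_0}[|X_t|]\leq e^{(b-d)t}$. If it contains $d$, then by Proposition~\ref{P:trunc} it contains $d+d'$ for some $d'>0$. So it has the form $[0,d_{\rm c})$.\qed

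\subsection{Counterexamples}\label{S:counter}

{\bf Proof of Proposition~\ref{P:counter}} Since $a=d=0$, nonempty finite systems never die out, whatever the jump rates. Formula (\ref{rhoext}), applied to the system with rates $q^\dagger$, gives $\rho(\phi)=e^{-\ka|\phi|}$, so $\ov\nu\neq\un\nu$. It therefore suffices to show that the law of $X_t$ started in $\de_0$ converges to $\un\nu$ along some sequence $t_n\to\infty$. In case~(b) this follows from $\E[X_t(i)]\leq e^{bt}P_t(0,i)\to0$.

In case~(a), every finite subset of $\La$ generates a finite subgroup. We will choose finite subgroups $H_n\uparrow\La$ and put
\[
q(k):=\sum_{n\geq1}2^{-n}|H_n|^{-1}1_{H_n}(k)\qquad(k\neq0).
\]
So at rate $2^{-n}$ a particle makes a jump {\em of type $n$}, to a uniformly chosen point of its coset of $H_n$. Suppose that $H_1,\ldots,H_n$ have been chosen. Consider the system on $H_n$, started in $\de_0$, in which particles making a jump of type $>n$ are deleted. Its law does not depend on the later subgroups. It is a branco-process on a finite set with positive coalescence and death rates, so it dies out a.s. Choose $t_n\geq n$ such that it is extinct at time $t_n$ with probability at least $1-1/n$. Then choose $H_{n+1}\supset H_n$ containing the first $n$ elements of a fixed enumeration of $\La$, and so large that
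\[
t_ne^{bt_n}|H_n|/|H_{n+1}|\leq1/n.
\]
The left-hand side bounds the expected number of jumps of $X$ of type $>n$ that land in $H_n$ by time $t_n$. If there is no such jump, then $X$ agrees on $H_n$ with the system just considered. Hence $\P[X_{t_n}\neq0\mbox{ on }H_n]\leq2/n$.\qed

\end{document}
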